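\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float,algorithm,algorithmic}
\usepackage{geometry,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\OPT}{OPT}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\title{On the Complexity of Cyclic Scheduling in Robotic Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a robotic cell, one robot carries identical parts through a line of $m$ machines without buffers. The best robot cycle that produces one part per repetition can be found in polynomial time (Crama and van de Klundert 1997). Cycles that produce several parts can be faster, and the complexity of finding the best cycle overall has been open since the 1990s.

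We prove that this problem is PSPACE-complete in the classical model, with additive travel times and free pickup. Hardness holds in the strong sense. It persists when consecutive stations are at distance $1$, loading takes no time, and all processing times are $0$ or $1$ except for one integer of size $O(m)$. To our knowledge, even NP-hardness was not known.

We also show that the number of parts in an optimal cycle admits no bound in terms of $m$: it is unbounded on cells with seven machines. On the restricted cells above, it can be as large as $2^{m^{\Omega(1)}}$.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

A \textit{robotic cell} consists of an input station $M_0$, machines $M_1,\ldots,M_m$, and an output station $M_{m+1}$, placed in this order on a line. Each part visits all stations in order and must spend at least $p_i$ time units on $M_i$. It may stay longer, which is called \textit{free pickup}. A machine holds one part at a time, and so does the single robot that transports the parts. Travel times are \textit{additive}: the robot needs time $\delta|i-j|$ to move from $M_i$ to $M_j$. Loading and unloading take time $\varepsilon$ each. The robot repeats a fixed sequence of moves. If one repetition produces $K$ parts, the sequence is called a \textit{$K$-unit cycle}, or a cycle of \textit{degree} $K$. The goal is to minimize the average time per part.

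The systematic study of this model goes back to Sethi, Sriskandarajah, Sorger, B{\l}a\.zewicz and Kubiak \cite{sssbk92}; see the surveys \cite{ckkl00,bra08} and the monograph \cite{dgss07}. Earlier work falls into three groups.

The first concerns $1$-unit cycles. Crama and van de Klundert \cite{ck97} showed that the best such cycle can be found in $O(m^3)$ time. It was conjectured in \cite{sssbk92} that a $1$-unit cycle is always optimal, which would have solved the whole problem. The conjecture holds for $m\le3$ \cite{sssbk92,ck99}, but Brauner and Finke \cite{bf01} refuted it for $m=4$.

The second concerns cycles of arbitrary degree. Dawande, Geismar and Sethi \cite{dgs05} proved that, for rational data, some cycle is optimal among all ways of operating the cell, and they presented the computation of such a cycle as a challenge. Approximation algorithms achieve ratio $3/2$ \cite{gds05}, later improved to $10/7$ \cite{gds07}. The search for an efficient exact algorithm was already described as a longstanding open problem in \cite{gcds08}.

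The third proves NP-hardness after changing the model. This has been done for several part types \cite{hks98}, for processing time windows \cite{ck97b}, for general metric travel times \cite{bfk03}, and for circular layouts \cite{rds11}. None of these results covers the cell described above. The following question has therefore remained:

\begin{center}
\textit{How hard is it to find an optimal cycle for identical parts on a line,\\ and how many parts must such a cycle produce?}
\end{center}

We answer both parts of the question.

\subsection{Complexity of the Optimal Cycle Time}

Let $\OPT$ denote the least average time per part over cycles of all degrees.

\begin{theorem}\label{thm:main}
Given a robotic cell and a rational number $T$, deciding whether $\OPT\le T$ is PSPACE-complete. It remains PSPACE-hard when $\delta=1$, $\varepsilon=0$, all processing times but one belong to $\{0,1\}$, and the remaining processing time and $T$ are integers of size $O(m)$.
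\end{theorem}

Thus there is no polynomial or pseudo-polynomial algorithm unless $\mathrm{P}=\mathrm{PSPACE}$. Unless $\mathrm{NP}=\mathrm{PSPACE}$, optimal cycles also have no polynomial-size description whose feasibility and value can be checked in polynomial time. Table \ref{tab:results} compares the theorem with the known results for $1$-unit cycles.

\begin{table}[H]
\centering
\caption{Robotic cells with identical parts and free pickup}
\label{tab:results}
\begin{tabular}{|l|l|l|}
\hline
Travel times & Cycles allowed & Complexity\\
\hline
additive, on a line & $1$-unit & $O(m^3)$ \cite{ck97}\\
additive, on a circle & $1$-unit & NP-hard \cite{rds11}\\
general metric & $1$-unit & NP-hard \cite{bfk03}\\
\hline
additive, on a line & all & PSPACE-complete (Theorem \ref{thm:main})\\
\hline
\end{tabular}
\end{table}

The reduction places one slow machine between two chains of fast machines. We ask whether a standard lower bound on the workload of the robot is attained. In that case the robot can never wait for the slow machine, so it must spend each processing period on a sufficiently long trip into one of the chains. A counting argument shows that these long trips all have exactly the same duration. This is one linear equation on the numbers of parts moved along the chain. Parts left on fast machines act as memory from one trip to the next. Section \ref{sec:struct} establishes this structure, and Section \ref{sec:hard} shows that one equation with small coefficients, together with this memory, can simulate a polynomial-space computation.

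Two classical ideas enter Section \ref{sec:hard}. One is that periodic versions of NP-complete problems tend to be PSPACE-complete, due to Orlin \cite{orl81}. The other is the use of actual and dummy copies in the hardness proof for $4$-Partition by Garey and Johnson \cite{gj79}. PSPACE-completeness is also known for other perpetual scheduling problems, such as cyclic routing \cite{ho15} and pinwheel scheduling \cite{fkm26}. We do not use those results.

\subsection{Degree of Optimal Cycles}

After the failure of the $1$-unit conjecture, one may still hope that cycles of degree at most some function of $m$ suffice; see \cite{dgs05,bra08} for the question of bounding the degree. We show that no such function exists.

\begin{theorem}\label{thm:seven}
For every positive integer $D$, there is a robotic cell with seven machines in which every optimal cycle has degree greater than $D$.
\end{theorem}

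These cells need processing times of increasing precision. The degree can also be very large when all data are small integers.

\begin{theorem}\label{thm:exp}
There is a constant $c>0$ such that, for infinitely many $m$, some cell with $m$ machines satisfies the restrictions of Theorem \ref{thm:main} and has no optimal cycle of degree less than $2^{m^c}$.
\end{theorem}

\section{Preliminaries}

\subsection*{Notations}

The bracket $[E]$ equals $1$ when the statement $E$ holds and $0$ when it fails. Periodic sequences are indexed by $\mathbb Z$. We picture $M_0$ on the left and $M_{m+1}$ on the right.

\subsection*{Definitions}

The \textit{activity} $A_i$, for $0\le i\le m$, unloads a part from $M_i$, carries it to $M_{i+1}$, and loads it there. It takes time $\delta+2\varepsilon$. We assume $\delta>0$ and $\varepsilon,p_i\ge0$.

\begin{definition}[cyclic schedule]
A \textit{schedule} assigns a start time $s_i^r$ to the execution $A_i^r$ of $A_i$ on part $r$, for every $0\le i\le m$ and $r\in\mathbb Z$, such that
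\begin{itemize}
\item $s_{i-1}^r+\delta+2\varepsilon+p_i\le s_i^r<s_{i-1}^{r+1}$ for all $1\le i\le m$ and all $r$,
\item if $(i,r)\ne(j,r')$ and $s_i^r\le s_j^{r'}$, then $s_j^{r'}\ge s_i^r+\delta+2\varepsilon+\delta|i+1-j|$.
\end{itemize}
It is \textit{cyclic} with \textit{degree} $K$ and \textit{cycle time} $T$ if $s_i^{r+K}=s_i^r+KT$ for all $i$ and $r$. We write $\OPT$ for the infimum of the cycle times of all cyclic schedules.
\end{definition}

In particular, $A_{i-1}$ and $A_i$ alternate. The interval from the end of $A_{i-1}^r$ to the start of $A_i^r$ is the \textit{stay} of part $r$ on $M_i$. The stay is \textit{attended} if it contains no activity, and \textit{unattended} otherwise.

\begin{remark}
A $K$-unit cycle is often specified only by the order of its activities. For a fixed order, the start times obey a periodic system of difference constraints, and the best long-run rate is attained by a timing with the same period; see \cite{ckkl00}. Hence the two conventions give the same optimal values and degrees.
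\end{remark}

All our constructions have $\delta=1$ and $\varepsilon=0$. We call such a cell a \textit{unit cell}. We may assume that after each activity the robot moves directly to the station of its next activity and waits there if necessary.

\begin{definition}[crossing]
Let $e_i$ be the edge between $M_i$ and $M_{i+1}$. A \textit{crossing} of $e_i$ is a traversal from left to right. It is \textit{loaded} if it is an execution of $A_i$, and \textit{empty} otherwise. For a cyclic schedule of degree $K$, let $x_i$ be the number of empty crossings of $e_i$ per period, and let $u_i$ be the number of unattended stays on $M_i$ per period.
\end{definition}

Each edge is traversed equally often in both directions. In a unit cell, the distance travelled per period is therefore
\begin{equation}\label{eq:dist}
2K(m+1)+2\sum_{i=0}^m x_i.
\end{equation}

\begin{lemma}\label{lem:cross}
Every unattended stay on $M_i$ contains an empty crossing of $e_{i-1}$ or $e_i$. Consequently, $u_i\le x_{i-1}+x_i$.
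\end{lemma}

\begin{proof}
The stay contains an activity $A_j$, and it contains neither $A_{i-1}$ nor $A_i$. If $j>i$, the robot crosses $e_i$ on its way to $M_j$. If $j<i-1$, it crosses $e_{i-1}$ on its way back to $M_i$. Different stays on $M_i$ are disjoint, which gives the inequality.
\end{proof}

\begin{definition}[mirror image]
The \textit{mirror image} of a unit cell has the processing times $p_m,\ldots,p_1$. The mirror image of a schedule $s$ is given by $\bar s_{m-i}^{\,-r}=-s_i^r-1$.
\end{definition}

Mirroring reflects the line and reverses time. Substitution shows that $\bar s$ is a schedule of the mirrored cell, with the same degree and cycle time.

\subsection*{Computational Model}

All numbers in the input are rational and written in binary. Reductions are polynomial-time many-one reductions.

\begin{problem}[optimal cycle time]\label{prb:main}
Given $\delta,\varepsilon,p_1,\ldots,p_m$ and $T$, decide whether $\OPT\le T$.
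\end{problem}

The next lemma uses the finite state space of \cite{dgs05}.

\begin{lemma}\label{lem:member}
The infimum $\OPT$ is attained, and Problem \ref{prb:main} is in PSPACE.
\end{lemma}

\begin{proof}
Scale the cell data to integers. A \textit{state}, taken at the end of an activity, records the position of the robot, the set of occupied machines, and the remaining processing time in $\{0,\ldots,p_i\}$ of each occupied $M_i$. A transition performs an admissible activity as early as possible and is labelled with the elapsed time. A nonempty closed walk in this finite graph performs all activities equally often, say $K$ times. Repeating it gives a cyclic schedule whose cycle time is the \textit{ratio} of the total label to $K$.

Conversely, take a cyclic schedule with cycle time $T'$. Start at the end of one activity, set all remaining times to zero, and follow the same order of activities in the state graph. By induction, no activity starts later than in the given schedule. This walk is eventually periodic, so some closed walk has ratio at most $T'$. One of the simple cycles into which it decomposes also has ratio at most $T'$.

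Hence $\OPT$ is the least ratio of a simple cycle. Such a cycle can be guessed one transition at a time, storing two states and counters with polynomially many bits. Savitch's theorem completes the proof.
\end{proof}

\section{Structural Characterization of Tight Schedules}\label{sec:struct}

\subsection{The Workload Bound}

For a unit cell, put $q_i=\min(p_i,1)$ for $1\le i\le m$, put $q_0=q_{m+1}=0$, and define
$$
T^*=2(m+1)+\sum_{i=1}^m q_i.
$$
Call $e_i$ a \textit{joint} if $q_i=q_{i+1}=1$. Call a cyclic schedule \textit{tight} if its cycle time is $T^*$. The bound $\OPT\ge T^*$ is known \cite{ck97,gds05}. We include a proof because we need the equality case.

\begin{lemma}\label{lem:tight}
Every unit cell has $\OPT\ge T^*$. A tight schedule has the following properties.
\begin{enumerate}
\item[(1)] The robot waits exactly $p_i$ during each attended stay on $M_i$, and it never waits otherwise.
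\item[(2)] Only joints have empty crossings.
\item[(3)] If $p_i\ge1$, every unattended stay on $M_i$ contains exactly one empty crossing of $e_{i-1}$ or $e_i$, and every empty crossing of these edges lies in such a stay.
\item[(4)] If $p_i>1$, every stay on $M_i$ is unattended.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a cyclic schedule of degree $K$ and cycle time $T$. By \eqref{eq:dist} and Lemma \ref{lem:cross},
$$
\begin{aligned}
KT-2K(m+1)
&\ge 2\sum_{i=0}^m x_i+\sum_{i=1}^m p_i(K-u_i)\\
&\ge \sum_{i=1}^m q_i(x_{i-1}+x_i)+\sum_{i=1}^m p_i(K-u_i)\\
&\ge \sum_{i=1}^m q_iu_i+\sum_{i=1}^m p_i(K-u_i)\\
&\ge K\sum_{i=1}^m q_i.
\end{aligned}
$$
Equality in these four inequalities gives (1), (2), (3) and (4), respectively.
\end{proof}

\subsection{Trips in Two-Arm Cells}

For an integer $w\ge4$, a \textit{block} of weight $w$ is a sequence of $w-1$ consecutive machines with processing times
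$$
\Lambda(w)=(1,\underbrace{0,\ldots,0}_{w-3},1).
$$

\begin{definition}[two-arm cell]
A \textit{two-arm cell} is a unit cell whose list of processing times is a concatenation
$$
\Lambda(v_k),\ldots,\Lambda(v_1),\Lambda(4),\ P,\ \Lambda(4),\Lambda(w_1),\ldots,\Lambda(w_n)
$$
with $P>1$. The machine with processing time $P$ is denoted by $M_h$.
\end{definition}

The joints of this cell are $e_{h-1}$, $e_h$, and the edges between consecutive blocks. Number the blocks to the right of $M_h$ by $0,\ldots,n$, and put $w_0=4$. Let $f_j$ and $l_j$ be the indices of the first and last machine of block $j$. Thus $f_0=h+1$, $f_{j+1}=l_j+1$, and $l_n=m$.

A \textit{pass} through block $j$ is the transport of one part from $M_{f_j}$ to $M_{l_j}$. A \textit{right trip} begins at the start of an activity $A_{h+1}$ and ends when the robot is next at $M_{h+1}$. A \textit{left trip} is the mirror image of a right trip of the mirrored cell. It begins at $M_{h-1}$ and ends by loading that machine.

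\begin{definition}[profile]
A \textit{profile} is a triple $(b,g,b')$, where $b,b'\in\{0,1\}^n$ and $g=(g_0,\ldots,g_n)$ is a vector of nonnegative integers with $g_0=1$, such that for all $1\le j\le n$,
\begin{equation}\label{eq:profile}
b'_j-b_j=g_{j-1}-g_j
\qquad\text{and}\qquad
g_{j-1}=0\ \Longrightarrow\ g_j=0.
\end{equation}
Its \textit{weight} is $\omega=\sum_{j=1}^n w_jg_j$.

A right trip \textit{has} this profile if it makes $g_j$ passes through block $j$ for each $j$, and the occupied machines to the right of $M_{h+1}$ are $\{M_{f_j}\mid b_j=1\}$ before the trip and $\{M_{f_j}\mid b'_j=1\}$ after it.
\end{definition}

Profiles and weights of left trips are defined through the mirror image, using $v_1,\ldots,v_k$.

\begin{lemma}\label{lem:trip}
In a tight schedule of a two-arm cell, every trip has a profile. A trip of weight $\omega$ lasts $7+2\omega$.
\end{lemma}

\begin{proof}
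By symmetry, it suffices to consider a right trip. We use the four properties of Lemma \ref{lem:tight}.

\textbf{Part 1.} We first show that the trip has a profile. A machine with processing time $0$ has no adjacent joint. By (2) and Lemma \ref{lem:cross}, all its stays are attended. Hence each pass is performed without interruption.

While $M_{l_j}$ is occupied, the robot cannot go to the left of it. Indeed, it would have to come back by crossing $e_{l_j-1}$. This crossing cannot be loaded, since $M_{l_j}$ is occupied, and it cannot be empty, by (2). Thus each stay on $M_{l_j}$ lies within one trip. Between trips, only $M_{f_1},\ldots,M_{f_n}$ can be occupied to the right of $M_{h+1}$.

The trip crosses $e_{h+1}$ once, so $g_0=1$. It loads $M_{f_j}$ exactly $g_{j-1}$ times and unloads it $g_j$ times. By (2), it can reach block $j$ only by a pass through block $j-1$. This proves \eqref{eq:profile}.

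\textbf{Part 2.} We now compute the duration. Let $z_j$ be the number of empty crossings of $e_{l_j}$ during the trip, so that $z_n=0$. The distance travelled is
$$
\sum_{j=0}^n\bigl(2(w_j-1)g_j+2z_j\bigr).
$$
By (3), exactly $z_j$ of the $g_j$ stays on $M_{l_j}$ are unattended. By (1), the robot waits there for a total time of $g_j-z_j$.

Let $j<n$. Since $e_{f_{j+1}}$ is not a joint, each empty crossing of $e_{l_j}$ is followed at once by the unloading of $M_{f_{j+1}}$. By (3), exactly $z_j$ of the $g_{j+1}$ parts that leave $M_{f_{j+1}}$ during the trip had an unattended stay there. The robot therefore waits there for a total time of $g_{j+1}-z_j$.

There is no other waiting. The terms $z_j$ cancel, and the duration is
\begin{equation}\label{eq:duration}
\sum_{j=0}^n(2w_j-1)g_j+\sum_{j=1}^n g_j=7+2\omega.
\end{equation}
This proves the lemma.
\end{proof}

\begin{lemma}\label{lem:stay}
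In a tight schedule of a two-arm cell, every stay on $M_h$ consists of a step to a neighboring machine, one trip, and a step back. If the trip has weight $\omega$, the stay lasts $9+2\omega$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tight}, the stay contains exactly one crossing of $e_{h-1}$ or $e_h$. By symmetry, assume that it is a crossing of $e_h$. Then the robot does not go to the left of $M_h$ during the stay. Since $e_{h+1}$ is not a joint, its first activity is $A_{h+1}$, which begins a right trip. At the end of this trip, the robot is heading for an activity $A_i$ with $i\le h+1$. The machine $M_{h+1}$ is empty, so this activity is $A_h$. The duration follows from Lemmas \ref{lem:tight}(1) and \ref{lem:trip}.
\end{proof}

Conversely, every profile $(b,g,b')$ can be realized by the following recursive procedure.

\begin{algorithm}[H]
\caption{$\textsc{Pass}(j)$, for a fixed target vector $b'$}
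\begin{algorithmic}[1]
\REQUIRE The robot is at $M_{f_j}$, which holds a finished part
\STATE Carry the part to $M_{l_j}$
\IF{$j<n$ and $M_{f_{j+1}}$ is occupied}
\STATE Step to $M_{f_{j+1}}$, call $\textsc{Pass}(j+1)$, and step back to $M_{l_j}$
\ELSE
\STATE Wait one time unit
\ENDIF
\STATE Carry the part from $M_{l_j}$ to the next station
\IF{$j<n$ and $b'_{j+1}=0$}
\STATE Wait one time unit and call $\textsc{Pass}(j+1)$
\ENDIF
\STATE Return to $M_{f_j}$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:realize}
Let $(b,g,b')$ be a profile of weight $\omega$. Suppose that the robot is at $M_{h+1}$, that $M_{h+1}$ holds a finished part, and that $b$ describes the occupied machines to its right. Then $\textsc{Pass}(0)$ is a feasible right trip with this profile, and it lasts $7+2\omega$.
\end{lemma}

\begin{proof}
The procedure loads only empty machines. During a stay on a machine with processing time $1$, the robot either waits one time unit or leaves and returns. Hence all processing times are respected.

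We show by induction that $\textsc{Pass}(j)$ is called $g_j$ times. This holds for $j=0$. Suppose that it holds for some $j<n$. If $g_j=0$, then $g_{j+1}=0$ and $b'_{j+1}=b_{j+1}$ by \eqref{eq:profile}, as required. Otherwise, each call of $\textsc{Pass}(j)$ leaves $M_{f_{j+1}}$ with occupancy $b'_{j+1}$. This machine is then unloaded $g_j+b_{j+1}-b'_{j+1}=g_{j+1}$ times in total.

Excluding the time inside its recursive calls, a call of $\textsc{Pass}(j)$ takes $2w_j-1$ time units, plus one for each recursive call that it makes. Summing gives \eqref{eq:duration}.
\end{proof}

\subsection{Runs of Weighted Paths}

We now isolate the combinatorial problem that tight schedules encode.

\begin{definition}[weighted path and run]
A \textit{weighted path} consists of positive integers $w_1,\ldots,w_n$, $B$ and $k\ge2$ with $\sum_{j=1}^n w_j=kB$. A \textit{run} is a periodic sequence of vectors $y(t)\in\mathbb Z^n$ such that
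\begin{itemize}
\item[(R1)] $\sum_{j=1}^n w_jy_j(t)=B$ for every $t$,
\item[(R2)] $\left|\sum_{t=t_1}^{t_2}\bigl(y_j(t)-y_{j+1}(t)\bigr)\right|\le1$ for all $1\le j<n$ and $t_1\le t_2$,
\item[(R3)] for every $t$, we have $y_1(t)\in\{0,1\}$, and if $y_n(t)\ge0$, then all entries of $y(t)$ are nonnegative.
\end{itemize}
A run is \textit{regular} if all its entries are nonnegative and $y_1(t)=[\,k\text{ divides }t\,]$ for every $t$.
\end{definition}

\begin{theorem}\label{thm:sim}
From a weighted path, one can construct in time polynomial in $kB$ a two-arm cell with integer $P=O(m)$ such that the following hold.
\begin{enumerate}
\item[(1)] If the cell has a tight schedule of degree $K$, the path has a run of period at most $K$.
\item[(2)] If the path has a regular run, the cell has a tight schedule.
\end{enumerate}
\end{theorem}

\begin{proof}
Multiplying $B$ and all $w_j$ by $2k(k+3)$ does not change the runs. We may thus assume that $w_j\ge4$ and that $2k(k+3)$ divides $B$. Take the two-arm cell with right weights $w_1,\ldots,w_n$ and
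$$
W=(k+1)B,\qquad v_1=\cdots=v_k=v=\frac{2W}{k(k+3)},\qquad P=9+2W.
$$
Here $v\ge4$ is an integer and $\sum_{j=1}^k(j+1)v=W$. Since $m\ge 3kB/4$, we have $P=O(m)$. Call a trip \textit{heavy} if its weight is at least $W$.

\textbf{Part 1.} Consider a tight schedule of degree $K$. Each period has $K$ left trips, $K$ right trips, and $K$ passes through every block. By Lemma \ref{lem:stay}, every stay on $M_h$ contains a heavy trip. So there are at least $K$ heavy trips per period.

By \eqref{eq:profile}, every profile has $g_j\le j+1$. A heavy left trip must therefore have $g_j=j+1$ for all $j$. In particular, it makes $k+1$ passes through the outermost left block. Hence there are at most $K/(k+1)$ heavy left trips per period, and at least $kK/(k+1)$ heavy right trips. On the other hand, the total weight of the right trips in a period is
$$
K\sum_{j=1}^n w_j=KkB=\frac{kK}{k+1}\,W.
$$
It follows that every right trip has weight exactly $W$ or $0$.

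List the right trips of weight $W$ in time order, with pass vectors $g(t)$, and set $y_j(t)=g_j(t)-1$ for $1\le j\le n$. This sequence has period at most $K$. Condition (R1) holds because $W-kB=B$. A trip of weight $0$ does not change $b_2,\ldots,b_n$. Hence, by \eqref{eq:profile}, the sum in (R2) telescopes to a difference of two values of $b_{j+1}$. Finally, $g_1(t)\le2$, and $g_1(t)\ne0$ because the weight is positive. If $g_n(t)\ge1$, then all $g_j(t)\ge1$ by \eqref{eq:profile}. This proves (R3).

\textbf{Part 2.} Let $y$ be a regular run. We first choose the trips.

On the right, take the pass vectors with $g_0=1$ and $g_j=1+y_j(t)$, in order of $t$. Each has weight $W$. Just before each $t$ divisible by $k$, insert the vector $(1,0,\ldots,0)$, of weight $0$. These vectors belong to a periodic sequence of profiles in which each final occupancy is the next initial occupancy. Indeed, $b_1$ rises to $1$ at an inserted vector and returns to $0$ at the following vector. For $j\ge2$, any two partial sums of $g_{j-1}-g_j$ differ by at most $1$, by (R2). After adding a constant, these partial sums give periodic values $b_j\in\{0,1\}$.

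For the left arm, work in the mirrored cell and start with $b=0$. For $i=k,k-1,\ldots,1$, use the vector $g_j=[j<i]$, which changes $b_i$ from $0$ to $1$. Then use $g_j=j+1$, which has weight $W$ and restores $b=0$. Repeat these $k+1$ profiles periodically.

By Lemma \ref{lem:realize} and mirroring, we obtain periodic sequences of right trips $U_r$ and left trips $L_r$, in time order. Call $r$ \textit{special} if $k+1$ divides $r$. Shift the indices so that $L_{r+1}$ has weight $W$ when $r$ is special, and $U_{r-1}$ has weight $W$ when $r$ is not special. After loading part $r$ on $M_h$, the robot proceeds as follows.
\begin{enumerate}
\item If $r$ is special, step to $M_{h-1}$, perform $L_{r+1}$, and step back. Otherwise, step to $M_{h+1}$, perform $U_{r-1}$, and step back.
\item Perform $A_h$. If $r+1$ is special, wait one time unit and perform $U_r$.
\item Move to $M_{h-1}$. If $r$ is not special, perform $L_{r+1}$ and wait one time unit.
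\item Perform $A_{h-1}$, which loads part $r+1$ on $M_h$.
\end{enumerate}
Each $U_r$ is performed exactly once, between $A_h^r$ and $A_h^{r+1}$. Each $L_{r+1}$ is performed exactly once, between $A_{h-1}^r$ and $A_{h-1}^{r+1}$. Every stay on $M_{h-1}$ or $M_{h+1}$ lasts at least $1$, and every stay on $M_h$ lasts $9+2W=P$. So this is a cyclic schedule.

Outside the trips, the robot travels distance $6$ per part and waits one time unit per part on average. Each block is passed once per trip on average, so the mean weights of right and left trips are $kB$ and $kv$. The cycle time is therefore
$$
7+(7+2kB)+(7+2kv)=2(kB+kv+8)+5.
$$
A block of weight $w$ contributes $2(w-1)+2=2w$ to $T^*$, and the remaining terms of $T^*$ sum to $5$. Hence the cycle time equals $T^*$.
\end{proof}

\section{Hardness of the Optimal Cycle Time Problem}\label{sec:hard}

A Boolean circuit $\Gamma(z,z')$ with $z,z'\in\{0,1\}^d$ defines a directed graph $G_\Gamma$ on $\{0,1\}^d$, with an arc from $z$ to $z'$ when $\Gamma(z,z')=1$. We reduce from the following problem.

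\begin{problem}[succinct cycle]\label{prb:cycle}
Given $\Gamma$, decide whether $G_\Gamma$ has a directed cycle.
\end{problem}

This problem is PSPACE-hard by a standard argument. For a deterministic polynomial-space machine and an input, take as vertices the pairs of a configuration and a counter, with a range exceeding the number of configurations. An arc performs one step and increases the counter without overflow. Every accepting vertex also has an arc to the initial configuration with counter $0$. A cycle must use an arc of the second kind, so a cycle exists exactly when the machine accepts.

\subsection{Linked Systems}

Runs will let us compare values at neighboring times, but they will not let us prescribe which value comes first. The next definition allows for this.

\begin{definition}[linked system]
A \textit{linked system} consists of a set $V$ of $0$-$1$ variables, a list of \textit{equations} $\sum_{v\in C}v=c_C$, and a list of \textit{links} $(u,v)\in V^2$. Here $C$ is a multiset of variables and $0\le c_C\le|C|$ is an integer. Equations and links are both called \textit{constraints}. For a link we put $C=\{u,v\}$ and $c_C=1$.

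A \textit{solution} is a periodic sequence of assignments $X_t:V\to\{0,1\}$, each satisfying all equations, such that every link $(u,v)$ has an \textit{offset} $\theta\in\{-1,0,1\}$ with
$$
X_t(u)+X_{t+\theta}(v)=1\qquad\text{for all }t.
$$
The solution is \textit{forward} if all offsets can be taken to be $1$. The system is \textit{normal} if
\begin{itemize}
\item[(N1)] each variable occurs in exactly three constraints, once in each, and at most one of them is a link,
\item[(N2)] every assignment satisfying the equations sets exactly half of the variables to $1$,
\item[(N3)] $|V|$ is even, and $\sum_C c_C=3|V|/2$, where the sum is over all constraints.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:linked}
From $\Gamma$, one can construct in polynomial time a normal linked system with the following properties. If $G_\Gamma$ has a cycle, the system has a forward solution. If the system has a solution of period $q$, then $G_\Gamma$ has a cycle of length at most $q$.
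\end{lemma}

\begin{proof}
\textbf{Part 1.} We first ignore normality. Take variables for $z$ and $z'$, and three variables with sum $1$ that encode a \textit{stamp} $\sigma\in\mathbb Z/3\mathbb Z$. Build a circuit of NAND gates that computes $\Gamma(z,z')$ and the bits
$$
u_{i,\lambda,\rho}=[\,z'_i=\lambda\text{ and }\sigma=\rho-1\,],
\qquad
v_{i,\lambda,\rho}=1-[\,z_i=\lambda\text{ and }\sigma=\rho\,]
$$
for all $1\le i\le d$, $\lambda\in\{0,1\}$ and $\rho\in\mathbb Z/3\mathbb Z$. A gate with inputs $a,a'$ and output $a''$ is expressed by the equation $a+a'+2a''+s=3$, with a new $0$-$1$ variable $s$. Add the equation that the output of $\Gamma$ is $1$, and add all links $(u_{i,\lambda,\rho},v_{i,\lambda,\rho})$.

A cycle of $G_\Gamma$ gives a periodic walk $(z^t)$. Taking $z=z^t$, $z'=z^{t+1}$ and $\sigma=t\bmod3$ at time $t$ gives a forward solution.

Conversely, consider a solution of period $q$ and a time $t$ with stamp $\rho$. Since $v_{1,z_1(t),\rho}$ is $0$ at time $t$, its link shows that one of the times $t\pm1$ has stamp $\rho-1$. So at most one of them has stamp $\rho+1$. For each $i$, the variable $u_{i,z'_i(t),\rho+1}$ is $1$ at time $t$. Its link gives a time $t'\in\{t-1,t+1\}$ with stamp $\rho+1$ and $z_i(t')=z'_i(t)$. This time $t'$ is the same for all $i$, so $z(t')=z'(t)$. Thus each vertex of $\{z(t)\mid t\in\mathbb Z\}$ has an out-neighbor in this set. The set has at most $q$ elements, so it contains a cycle of length at most $q$.

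\textbf{Part 2.} We now make the system normal. Every variable occurs in some constraint. Replace a variable $v$ with $\ell$ occurrences by variables $v_1,\bar v_1,\ldots,v_\ell,\bar v_\ell$, and add the $2\ell$ equations
$$
v_i+\bar v_i=1,\qquad \bar v_i+v_{i+1}=1,
$$
with indices modulo $\ell$. These say that all $v_i$ are equal and that $\bar v_i=1-v_i$. Use $v_i$ for the $i$-th occurrence of $v$. For each original constraint $C$, also add its copy on the barred variables, with right-hand side $|C|-c_C$. The copy of a link is again a link, in the same order.

Solutions of the two systems correspond, with the same periods and offsets. Conditions (N1) and (N2) hold by construction. The right-hand sides sum to half the total number of occurrences, which gives (N3).
\end{proof}

\subsection{Reduction to Weighted Paths}

Fix a normal linked system with $N=|V|$ variables. We turn it into $5N$ \textit{items}, adapting the actual and dummy copies of \cite{gj79}. Each item has an integer vector, written in terms of unit vectors $\mathbf e_C$, one for each constraint, and two more unit vectors $\mathbf e_\circ$ and $\mathbf e_*$.
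\begin{itemize}
\item For each variable $v$ there is a \textit{token}, with vector $-\mathbf e_\circ-\sum_{C\ni v}\mathbf e_C$.
\item For each constraint $C$ there are $|C|$ \textit{copies} of $C$. Exactly $c_C$ of them are \textit{active} and have vector $\mathbf e_C+\mathbf e_*$. The others have vector $\mathbf e_C$.
\item There are $N$ \textit{switches}. Half of them are \textit{active} and have vector $\mathbf e_\circ-3\mathbf e_*$. The others have vector $\mathbf e_\circ$.
\end{itemize}
A \textit{group} for $v$ consists of the token of $v$, one copy of each of the three constraints containing $v$, and one switch, where the last four items are either all active or all inactive. The \textit{value} of the group is $1$ in the first case and $0$ in the second.

\begin{lemma}\label{lem:sizes}
In polynomial time, one can give each item an integer size of absolute value $O(N^5)$ so that all sizes sum to $0$, and a multiset of five items has total size $0$ if and only if it is a group.
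\end{lemma}

\begin{proof}
We first check both statements for the vectors. They sum to zero by (N1) and (N3), and every group has vector sum zero. Suppose that a multiset of five items has vector sum zero and contains $\tau$ tokens. The coordinates $\mathbf e_C$ and $\mathbf e_\circ$ force it to contain $3\tau$ copies and $\tau$ switches. So $\tau=1$, and the copies belong to the three constraints of the token. The coordinate $\mathbf e_*$ then shows that the multiset is a group.

Define the sizes as inner products with an integer vector $\mu$. There are at most $(5N)^5$ nonzero sums of five item vectors, and we need $\mu$ to be orthogonal to none of them. Choose the entries of $\mu$ in order. A sum whose last nonzero coordinate is $i$ excludes at most one value of $\mu_i$. Hence each $\mu_i$ can be chosen in $\{0,\ldots,(5N)^5\}$.
\end{proof}

We now arrange the items on a path, using \textit{markers} of two kinds, $\alpha$ and $\beta$. Each item is placed between two markers of its own:
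$$
(\alpha,\text{token},\beta),\quad
(\alpha,\text{copy of an equation},\alpha),\quad
(\beta,\text{copy of a link},\beta),\quad
(\alpha,\text{switch},\alpha).
$$
Concatenate these triples in any order that begins and ends with the triple of a switch. This gives $n=15N$ positions. Let $I$ be the set of item positions, and let $\pi_j$ be the size of the item at $j\in I$. Let $J_\alpha$ and $J_\beta$ be the sets of marker positions, with cardinalities $n_\alpha$ and $n_\beta$. Then $1,n\in J_\alpha$. Let $o$ be the last position in $J_\beta$. It is the end of a triple, so $o+1\in J_\alpha$.

Consider the following equations in $y\in\mathbb Z^n$:
\begin{align}
y_n-y_1&=0,\tag{E1}\\
\sum_{j\in J_\alpha}y_j-n_\alpha y_1&=0,\tag{E2}\\
\sum_{j\in J_\beta}y_j-n_\beta y_o&=0,\tag{E3}\\
\sum_{j\in I}\pi_jy_j&=0,\tag{E4}\\
5n_\beta\sum_{j\in J_\alpha}y_j+5n_\alpha\sum_{j\in J_\beta}y_j+n_\alpha n_\beta\sum_{j\in I}y_j&=5n_\alpha n_\beta.\tag{E5}
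\end{align}
Let $a_{ij}$ be the coefficient of $y_j$ in the $i$-th equation, and let $H$ be the largest absolute value of a coefficient or right-hand side. Put
$$
Q=(n^2+1)H+1,\qquad
w_j=\sum_{i=1}^5Q^{i-1}a_{ij},\qquad
B=5n_\alpha n_\beta Q^4,\qquad
k=N+2.
$$
Each $w_j$ is positive, because $a_{5j}\ge1$ and $H\le Q-1$. The coefficients of each of (E1)--(E4) sum to $0$, and those of (E5) sum to $5n_\alpha n_\beta(N+2)$. Hence $\sum_jw_j=kB$. We have obtained a weighted path in which all numbers are bounded by a polynomial in $N$.

Call a time $t$ an \textit{$\alpha$-step}, a \textit{$\beta$-step}, or a \textit{group step} if $y(t)$ is the indicator vector of $J_\alpha$, of $J_\beta$, or of a group, respectively. All three kinds of vectors satisfy (E1)--(E5), and hence (R1).

\begin{lemma}\label{lem:steps}
In a run of this weighted path, every time is an $\alpha$-step, a $\beta$-step, or a group step.
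\end{lemma}

\begin{proof}
Fix $t$ and write $y=y(t)$. By (R2) and (R3), adjacent entries of $y$ differ by at most $1$, and $|y_j|\le n$ for all $j$. Let $r_i$ be the left side minus the right side of the $i$-th equation. Then $|r_i|\le(n^2+1)H<Q$, and (R1) says that $\sum_iQ^{i-1}r_i=0$. Reducing modulo $Q$ repeatedly gives $r_1=\cdots=r_5=0$.

By (E1) and (R3), all entries of $y$ are nonnegative. Substituting (E2) and (E3) in (E5) gives
$$
5y_1+5y_o+\sum_{j\in I}y_j=5.
$$

\textbf{Case 1.} Suppose that $y_1=1$. Then $y$ vanishes on $I$, and on $J_\beta$ by (E3). Every marker is adjacent to an item, so $y_j\le1$ on $J_\alpha$. By (E2), $y_j=1$ on $J_\alpha$. This is an $\alpha$-step.

\textbf{Case 2.} Suppose that $y_o=1$. The same argument gives a $\beta$-step.

\textbf{Case 3.} Suppose that $y_1=y_o=0$. Then $y$ vanishes on all markers and describes a multiset of five items. It is a group by (E4) and Lemma \ref{lem:sizes}.
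\end{proof}

\begin{theorem}\label{thm:path}
If the linked system has a forward solution, the weighted path has a regular run. If the weighted path has a run of period $q$, the linked system has a solution of period at most $q$.
\end{theorem}

\begin{proof}
We use one observation in both directions. Consider two nonzero periodic $0$-$1$ sequences that are never $1$ at the same time. They satisfy the inequality in (R2) if and only if their $1$-entries alternate.

\textbf{Part 1.} Let $(X_t)$ be a forward solution. Call a variable \textit{late} if it is the first entry of a link, and \textit{early} otherwise. By (N1), the second entry of each link is early. For each $t$, form a \textit{round} of $k=N+2$ steps starting at time $kt$. It consists of an $\alpha$-step, one group step for each early variable, a $\beta$-step, and one group step for each late variable. The group for $v$ in round $t$ is to have value $X_t(v)$.

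We choose the items of these groups as follows. Since $X_t$ satisfies each equation $C$, the copies of $C$ can be distributed among the groups of its variables in round $t$, using each copy once. By (N2), the same holds for the switches. For a link $(u,v)$, we have $X_t(u)+X_{t+1}(v)=1$. Its two copies can therefore be given to the group for $u$ in round $t$ and the group for $v$ in round $t+1$. Make all choices periodically.

An item adjacent to an $\alpha$-marker is now used exactly once between consecutive $\alpha$-steps, and likewise for $\beta$. Two adjacent markers either have identical sequences or alternate. This gives (R2), and we have a regular run.

\textbf{Part 2.} Consider a run of period $q$, whose steps are described by Lemma \ref{lem:steps}. By (R2), all coordinates have the same sum over a period. By (R1), this sum is positive. Since positions $o$ and $o+1$ are markers of different kinds, the $\alpha$-steps and $\beta$-steps alternate. Denote their times by
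$$
\cdots<\alpha_t<\beta_t<\alpha_{t+1}<\beta_{t+1}<\cdots.
$$
By the observation, each token and each copy of an equation is used exactly once in every interval $(\alpha_t,\alpha_{t+1})$. Each token and each copy of a link is used exactly once in every interval $(\beta_t,\beta_{t+1})$.

Let $X_t(v)$ be the value of the unique group for $v$ in $(\alpha_t,\alpha_{t+1})$. This sequence of assignments has period at most $q$. In $(\alpha_t,\alpha_{t+1})$, the groups of the variables in an equation $C$ use each copy of $C$ once. Exactly $c_C$ of these groups have value $1$, so $X_t$ satisfies the equation.

It remains to check the links. The marker steps cut time into intervals, and a token is used exactly once in any two consecutive intervals. Thus the group for $v$ occurs either in $(\alpha_t,\beta_t)$ for all $t$, or in $(\beta_t,\alpha_{t+1})$ for all $t$. Put $\varphi(v)=0$ in the first case and $\varphi(v)=1$ in the second. The group for $v$ in $(\beta_t,\beta_{t+1})$ then has value $X_{t+1-\varphi(v)}(v)$. For a link $(u,v)$, the groups for $u$ and $v$ in this interval use its one active and one inactive copy. Hence
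$$
X_{t+1-\varphi(u)}(u)+X_{t+1-\varphi(v)}(v)=1\qquad\text{for all }t.
$$
The link is satisfied with offset $\varphi(u)-\varphi(v)\in\{-1,0,1\}$.
\end{proof}

\subsection{Consequences for Robotic Cells}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Membership in PSPACE is Lemma \ref{lem:member}. For hardness, take an instance $\Gamma$ of Problem \ref{prb:cycle}. Construct in turn the linked system of Lemma \ref{lem:linked}, the weighted path of Theorem \ref{thm:path}, and the cell of Theorem \ref{thm:sim}. This takes polynomial time, since $kB$ is polynomially bounded. Use the threshold $T=T^*\le 3m+2$. The instance satisfies all the stated restrictions.

By Lemmas \ref{lem:member} and \ref{lem:tight}, we have $\OPT\le T^*$ exactly when a tight schedule exists. A cycle in $G_\Gamma$ gives a forward solution, then a regular run, and then a tight schedule. Conversely, a tight schedule of degree $K$ gives a run and a solution of period at most $K$, and hence a cycle in $G_\Gamma$ of length at most $K$.
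\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Let $\Gamma(z,z')$ test whether $z'\equiv z+1\pmod{2^d}$. Then $G_\Gamma$ is a single cycle of length $2^d$. The cell in the preceding proof has $d\le m\le d^{O(1)}$ machines and admits a tight schedule. Every optimal schedule is therefore tight, and its degree is at least $2^d$.
\end{proof}

\section{Power of Long Cycles on Seven Machines}

We now prove Theorem \ref{thm:seven}. The cell has two slow machines, $M_2$ and $M_4$. The robot can speed up $M_2$ only at the price of delaying $M_4$ by a constant amount, and $M_4$ recovers from such a delay at an arbitrarily small rate. The improvement is thus profitable only when it is used rarely.

Fix a positive integer $D$, put $\eta=1/(2D)$, and take the unit cell with
$$
(p_1,\ldots,p_7)=(0,\ 19.5,\ 0,\ 21.5-\eta,\ 0,\ 2,\ 0).
$$
In this section, a \textit{round} is the interval between the starts of two consecutive activities $A_4$.

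\begin{lemma}\label{lem:upper}
This cell has $\OPT<25.5$.
\end{lemma}

\begin{proof}
We give a schedule with $3D+2$ rounds per period. At the start of round $0$, the occupied machines are $M_2,M_3,M_4,M_7$. Write $A_j(s)$ for an activity that starts $s$ time units after the beginning of its round. Every round begins with $A_4(0),A_3(3),A_5(5)$ and continues as follows.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Round & Remaining activities & Length\\
\hline
$0\le i<3D$ & $A_7(7),A_6(10),A_2(16+i\eta),A_0(20+i\eta),A_1(21+i\eta)$ & $25.5-\eta$\\
$3D$ & $A_7(7),A_6(10),A_7(11),A_2(18),A_0(22),A_1(23)$ & $26$\\
$3D+1$ & $A_6(8),A_0(16),A_2(18),A_1(21)$ & $25.5$\\
\hline
\end{tabular}
\end{center}

The activities $A_{j-1}$ and $A_j$ alternate for every $j$, and the listed times allow for all travel. In round $i<3D$, the robot is back at $M_4$ at time $24+i\eta\le25.5-\eta$. In the last two rounds, it is back at times $26$ and $24$.

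Each stay on $M_6$ lasts at least $2$. Each stay on $M_4$ lasts the length of the round minus $4$, which is at least $p_4$. The stays on $M_2$ that end in the last two rounds last $20$, and all other stays on $M_2$ last $19.5$. So the schedule is feasible. Its period is
$$
3D(25.5-\eta)+26+25.5=25.5\,(3D+2)-1,
$$
which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:lower}
Every round of a schedule lasts at least $25.5-\eta$. If all rounds of a cyclic schedule are shorter than $26$, its cycle time is at least $25.5$.
\end{lemma}

\begin{proof}
From the start of $A_4$, the robot needs at least $4$ time units to reload $M_4$. So each round lasts at least $4+p_4=25.5-\eta$. Now consider a cyclic schedule of degree $K$ whose rounds are all shorter than $26$.

\textbf{Part 1.} We show that $x_2,x_3,x_4\ge K$. Suppose that another activity lies between an $A_4$ and the next $A_3$. Then the robot visits $M_6$ or $M_2$ in between, and reloading $M_4$ takes at least $6$. The round lasts at least $6+p_4\ge27$, a contradiction. Hence every round begins with $A_4,A_3$.

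The rest of the round contains one $A_5$ and one $A_2$, and no $A_3$ or $A_4$. The robot makes an empty crossing of $e_4$ to reach $M_5$, and an empty crossing of $e_3$ to return to $M_4$ after $A_2$. Thus $x_3,x_4\ge K$.

If a stay on $M_2$ contained no crossing of $e_2$, it would lie within one round. In that round, the robot needs $4$ time units for $A_4,A_3$ and at least $4$ more to complete $A_1$. The round would last at least $8+p_2>26$. Therefore $x_2\ge K$.

\textbf{Part 2.} In each round, add the distance travelled to twice the number of attended stays on $M_6$. The result is an even integer, since the route is closed. It is at most the length of the round, so it is at most $24$. Summing over a period and using \eqref{eq:dist}, we obtain
$$
\sum_{i=0}^7x_i+(K-u_6)\le4K.
$$
By Lemma \ref{lem:cross}, $x_5+x_6+(K-u_6)\ge K$. Together with Part 1, this forces $x_0=x_1=0$. So every stay on $M_1$ is attended, and each $A_1$ is immediately preceded by $A_0$.

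Between unloading and reloading $M_2$, the robot therefore travels from $M_2$ to $M_3$, then to $M_0$, and back to $M_2$. This takes at least $6$ time units. The cycle time is at least $p_2+6=25.5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seven}]
Consider an optimal cyclic schedule of degree $K$. By Lemma \ref{lem:upper}, its period is less than $25.5K$. By Lemma \ref{lem:lower}, one of its rounds lasts at least $26$, and the others last at least $25.5-\eta$. Hence
$$
26+(K-1)(25.5-\eta)<25.5K.
$$
This gives $(K-1)\eta>1/2$, and so $K>D$.
\end{proof}

\section*{Open Problems}

Several questions remain.
\begin{itemize}
\item Does $\OPT$ admit a polynomial-time approximation scheme? Our reduction only tests whether the workload bound is attained exactly.
\item What is the least number of machines for which optimal degrees are unbounded? By \cite{ck99} and Theorem \ref{thm:seven}, it lies between $4$ and $7$. Can $\OPT$ be computed in polynomial time for every fixed $m$?
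\item Does Theorem \ref{thm:main} hold when all pairs of stations are at the same distance, or when parts must be picked up as soon as they are finished, as in \cite{agn00}? Our proof uses both the line geometry and free pickup.
\end{itemize}

\section*{AI Disclosure}

This paper, including its proofs, was produced by an AI system. It has not been refereed or formally verified.

\end{document}
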